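\documentclass[twocolumn,nofootinbib,aps,prd,floatfix]{revtex4}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\aav}[1]{\left\langle\!\!\left\langle #1\right\rangle\!\!\right\rangle}

\begin{document}

\title{\boldmath MUonE, muon $g-2$ and multi-Higgs-doublet models:\\ analytic bounds for arbitrary neutral scalar masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The MUonE experiment will extract the hadronic vacuum polarisation contribution to the muon anomalous magnetic moment $a_\mu$ from elastic muon-electron scattering. This presupposes that new physics does not distort the cross section, which for the four $\mathbb{Z}_2$ Types of two Higgs doublet model has been tested by one-loop numerical scans. We derive an analytic bound on the distortion for any number of doublets and neutral singlets, any scalar potential, complex flavour-diagonal lepton couplings and arbitrary neutral masses. For a massless electron it covers the full one-loop amplitude and the photonic Barr--Zee diagrams with third-generation fermion loops, which we compute at spacelike momentum transfer. Every correction to the photon vertex is bounded by an explicit multiple of its own contribution to $a_\mu$. At one loop, a pseudoscalar of any mass, or a scalar heavier than the muon, can shift the MUonE result by at most $2.4\times10^{-4}$ times that contribution, for any fit that reaches the design precision. For the four Types we show that the total $\chi^2$ at MUonE stays below one for every pseudoscalar mass and every binning. This includes the region in which cancellations hide a light pseudoscalar from $a_\mu$.
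\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

With the final Fermilab measurement~\cite{FNAL}, the test of the Standard Model (SM) by $a_\mu$ is limited by the hadronic vacuum polarisation contribution $a_\mu^{\rm had}$. The prediction based on lattice QCD gives $a_\mu^{\rm exp}-a_\mu^{\rm SM}=38(63)\times10^{-11}$, while the $e^+e^-$ data sets remain in tension with each other~\cite{WP25}. MUonE aims at an independent determination with a statistical error of $0.3\%$, from the shape of the elastic $\mu e$ cross section measured to 10~ppm~\cite{MUonE,10ppm}. New physics that alters this shape would be misread as a hadronic effect.

Several groups have examined this risk. Schubert and Williams~\cite{SW} studied representative tree- and loop-level models, and argued that distortions near 1~ppm can already matter. Masiero, Paradisi and Passera~\cite{MPP} treated heavy states with contact operators and light mediators at tree level. They also reported that scalar vertex corrections are irrelevant once experimental limits on the couplings are imposed. Light mediators are analysed further in Refs.~\cite{Dev,TTP}.

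The work closest to ours is that of Atkinson, Black, Englert, Lenz and Rusov~\cite{ABELR}. They evaluated the one-loop amplitude numerically in the two Higgs doublet models (2HDMs) of Types I, II, X and Y, and found sensitivity only at points excluded by other constraints. Their conclusion rests on scans of four CP-conserving models, and on collider searches when a scalar is light. Their scattering amplitude also omits the two-loop Barr--Zee diagrams~\cite{BZ}, which usually dominate the 2HDM contribution to $a_\mu$.

In this work we replace the scans by an inequality, Eq.~\eqref{eq:master}. It applies to a much larger class of models, includes the fermionic Barr--Zee diagrams, and directly limits the bias of any fit for $a_\mu^{\rm had}$. For the four Types it yields Eq.~\eqref{eq:types}, which holds for every pseudoscalar mass and uses no direct search for that particle. Momentum-dependent dipole form factors of light scalars with Yukawa and pointlike two-photon couplings are known from $\tau$ physics~\cite{HL}. To our knowledge, the Barr--Zee form factors with the full fermion loop at spacelike momentum transfer, and the bounds that we derive, are new.

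Section~\ref{sec:model} defines the models. Section~\ref{sec:muone} relates the amplitude to the MUonE observables. Section~\ref{sec:results} contains the calculation and the results, and Section~\ref{sec:conc} concludes.

\section{Models}
\label{sec:model}

We consider $N$ Higgs doublets $H_a$ and any number of neutral singlets, with an arbitrary potential that leaves electromagnetism unbroken. In the Higgs basis, following the notation of Ref.~\cite{GLOO},
\begin{equation}
H_a^0=\frac{1}{\sqrt2}\Big(v\,\delta_{a1}+\sum_kV_{ak}\phi_k\Big),
\end{equation}
with $v=246.22$~GeV. The $\phi_k$ are real fields of mass $M_k$. They include the Goldstone boson, which has mass $m_Z$ in the Feynman gauge used here. The rows of ${\rm Re}\,V$ and ${\rm Im}\,V$ are orthonormal, so that
\begin{equation}
VV^\dagger=2,\qquad VV^T=0,\qquad \|\omega\|\le1,
\label{eq:V}
\end{equation}
where $\omega={\rm Im}(V^\dagger V)$ and $\|\cdot\|$ is the operator norm. The neutral masses are arbitrary. The physical charged scalars have masses $M_j\ge100$~GeV, as in Ref.~\cite{ABELR}.

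The lepton Yukawa couplings are flavour diagonal, but may be complex and non-universal. We write $m=m_\mu$. The term $-\sqrt2\,y_a\bar L_\mu H_a\mu_R+{\rm h.c.}$, with $y_1=m/v$, gives
\begin{multline}
{\cal L}\supset-\sum_k\phi_k\,\bar\mu\,(g_k^S+ig_k^P\gamma_5)\,\mu\\
-\Big[\sqrt2\sum_jc_jH_j^+\bar\nu P_R\,\mu+{\rm h.c.}\Big],
\end{multline}
where $g_k=g_k^S+ig_k^P=\sum_ay_aV_{ak}$. With $Y^2=\sum_a|y_a|^2$, Eq.~\eqref{eq:V} and unitarity of the charged mixing matrix imply
\begin{equation}
\sum_k(g_k^S)^2=\sum_k(g_k^P)^2=Y^2,\qquad\sum_j|c_j|^2\le Y^2 .
\label{eq:sumrule}
\end{equation}
The diagonal neutral couplings $g_{fk}$ of any other fermion $f$ obey the same sum rules with a constant $Y_f$. We define the enhancement factors $\zeta_f=vY_f/m_f$. Table~\ref{tab:types} lists them for the four $\mathbb{Z}_2$ Types. Because of Eq.~\eqref{eq:sumrule}, we never need to restrict mixing angles or phases.

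\begin{table}[!b]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|}
\hline
Type & I & II & X & Y\\\hline\hline
$1/\zeta_t$ & $\sin\beta$ & $\sin\beta$ & $\sin\beta$ & $\sin\beta$\\\hline
$1/\zeta_b$ & $\sin\beta$ & $\cos\beta$ & $\sin\beta$ & $\cos\beta$\\\hline
$1/\zeta_{\mu,\tau}$ & $\sin\beta$ & $\cos\beta$ & $\cos\beta$ & $\sin\beta$\\\hline
\end{tabular}
\caption{The $\mathbb{Z}_2$ Types of 2HDM as special cases.}
\label{tab:types}
\end{table}

\section{Multi-doublet models at MUonE}
\label{sec:muone}

We adopt the set-up of Ref.~\cite{ABELR}. The beam energy is 150~GeV and the integrated luminosity is ${\cal L}_{\rm int}=1.5\times10^7~{\rm nb}^{-1}$. We use the on-shell scheme, and set the electron mass and Yukawa couplings to zero in the amplitude. Tree-level scalar exchange, which needs these couplings, is covered by Refs.~\cite{MPP,Dev,TTP}.

The momentum transfer $Q^2=-q^2$ runs up to
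\begin{equation}
Q_0^2=\frac{(s-m^2)^2}{s}=0.1429~{\rm GeV}^2=12.8\,m^2,
\end{equation}
where $s=0.1645~{\rm GeV}^2$. We put $\hat t=Q^2/Q_0^2$. The Born cross section is
\begin{equation}
\frac{d\sigma_0}{dQ^2}=\frac{4\pi\alpha^2{\cal B}}{sQ_0^2\,Q^4},\qquad
{\cal B}=s(Q_0^2-Q^2)+\frac{Q^4}{2}.
\label{eq:born}
\end{equation}
Let $\delta(Q^2)$ be the difference between the unpolarised elastic cross sections of the model and of the SM, divided by Eq.~\eqref{eq:born}.

No scalar couples to the electron line, so there are no new box diagrams. Terms proportional to $q^\mu$ vanish against the electron current and are omitted throughout. At one loop this leaves the gauge boson self-energies and the $\gamma\mu\mu$ and $Z\mu\mu$ vertices. We treat all of these, and add the photonic Barr--Zee corrections to the $\gamma\mu\mu$ vertex with $\tau$, $b$ and $t$ loops. \emph{All results refer to this order of perturbation theory.} We work to leading order in $Q_0^2/m_Z^2$ and $Q_0^2/M_j^2$, which are below $2\times10^{-5}$. In particular, we drop $Z$-exchange terms that are of order $10^{-5}$ times the photon form factors. The form factors are not expanded in the neutral masses.

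We write the correction to the photon vertex as
\begin{equation}
\delta\Gamma^\mu=F_1\gamma^\mu+F_2\frac{\Sigma^\mu}{2m},\qquad\Sigma^\mu=i\sigma^{\mu\nu}q_\nu=\tfrac12[\slashed q,\gamma^\mu].
\end{equation}
Electric dipole and anapole terms do not interfere with unpolarised photon exchange. In the Rosenbluth formula, the two terms of ${\cal B}$ are multiplied by $(1+F_1)^2+Q^2F_2^2/4m^2$ and by $(1+F_1+F_2)^2$, respectively. The vertex therefore contributes
\begin{equation}
\delta=2F_1+2wF_2,\qquad 0\le w=\frac{Q^4}{2{\cal B}}\le\hat t^{\,2}\le\hat t ,
\label{eq:rosen}
\end{equation}
where we used that ${\cal B}$ decreases to $Q_0^4/2$ at the endpoint.

Our aim is a bound of the form
\begin{equation}
|\delta(Q^2)|\le\delta_*\,\hat t\qquad\text{for }0\le\hat t\le1 .
\label{eq:star}
\end{equation}
Such a bound controls any analysis of the data. Consider arbitrary bins with Born event numbers $N_i$ and mean distortions $\delta_i$. The square of a mean does not exceed the mean of the square, so
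\begin{align}
\chi^2&\equiv\sum_iN_i\delta_i^2\le\delta_*^2\,{\cal L}_{\rm int}\int d\sigma_0\,\hat t^{\,2}\nonumber\\
&=\delta_*^2\,{\cal L}_{\rm int}\frac{2\pi\alpha^2}{Q_0^2}\Big(1+\frac{Q_0^2}{3s}\Big)
\le\Big(\frac{\delta_*}{7.5\times10^{-6}}\Big)^2 .
\label{eq:chi}
\end{align}
The test statistic of Ref.~\cite{ABELR} also contains systematic errors and is therefore smaller.

Now take any estimator of $a_\mu^{\rm had}$ and linearise it in the event numbers, with coefficients $e_i$. Its bias is $\sum_ie_iN_i\delta_i$ and its statistical variance is $\sigma_{\rm stat}^2=\sum_ie_i^2N_i$. The Cauchy--Schwarz inequality gives
\begin{equation}
|\delta a_\mu^{\rm had}|\le\sqrt{\chi^2}\,\sigma_{\rm stat}\le\frac{\delta_*}{7.5\times10^{-6}}\,\sigma_{\rm stat}.
\label{eq:bias}
\end{equation}
This covers template and Pad\'e fits, floating normalisations, and extrapolations beyond $Q_0^2$. The design precision corresponds to $\sigma_{\rm stat}=2.1\times10^{-10}$.

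\section{Form factors, Bounds, and MUonE relevance}
\label{sec:results}

We split the photon vertex into terms labelled by $i$. There is one for each scalar, each coupling type ($S$ or $P$) and, at two loops, each loop fermion. Term $i$ contributes $a_i=F_{2,i}(0)$ to $a_\mu$. We first show that
\begin{equation}
|\delta^{(i)}(Q^2)|\le\kappa_i\,|a_i|\,\hat t ,
\label{eq:kappa}
\end{equation}
with the constants of Table~\ref{tab:kappa}. We then bound $Z$ exchange and combine the results. All numbers are evaluations of the displayed formulae, with $m_\tau=1.777$~GeV, $m_b=4.2$~GeV and $m_t=173$~GeV.

\begin{table}[!t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
Term & Mass range & $\kappa$\\\hline\hline
One loop, $P$ & all $M$ & $8.4$\\\hline
One loop, $S$ & $M\ge m$ & $8.4$\\
 & $M<m$ & $8.4+18\ln(m/M)$\\\hline
One loop, charged & $M\ge100$~GeV & $6.3$\\\hline
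Barr--Zee, $P$ & all $M$ & $4$\\\hline
Barr--Zee, $S$ & $M\ge2m_\tau$ & $4$\\
 & $M<2m_\tau$ & $2+185\,m/M$\\\hline
\end{tabular}
\caption{The constants in Eq.~\eqref{eq:kappa} for a scalar of mass $M$.}
\label{tab:kappa}
\end{table}

\subsection{Photon Exchange at One Loop}
\label{sec:oneloop}

The neutral Yukawa interactions conserve charge conjugation $C$ if every $\phi_k$ is taken to be even. The parity-odd products $g^Sg^P$ therefore generate only an electric dipole term, and the two coupling types can be treated separately.

Consider a state of mass $M$ with coupling $g=g^S$ or $g^P$. Let $\av{\cdot}$ denote the integral over Feynman parameters $x,y\ge0$ with $u=x+y\le1$. Define $n=2-u$ for $S$ and $n=-u$ for $P$, and
\begin{gather}
X=M^2/m^2,\qquad D=u^2+(1-u)X,\nonumber\\
\Delta_0=m^2D,\quad\Delta=\Delta_0+xyQ^2,\quad\xi=xyQ^2/\Delta_0 .
\end{gather}
After shifting the loop momentum to $\ell$ and using the Dirac equation, the numerator for a vertex $\Gamma$ on the internal muon line is
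\begin{equation}
(\slashed\ell+x\slashed q+nm)\,\Gamma\,(\slashed\ell-y\slashed q+nm).
\label{eq:num}
\end{equation}
For $\Gamma=\gamma^\mu$ in $4-2\epsilon$ dimensions, with $\Lambda=1/\bar\epsilon-1$, the diagram equals
\begin{equation}
\frac{g^2}{16\pi^2}\av{\Big[\Lambda-\ln\Delta+\frac{n^2m^2-xyQ^2}{\Delta}\Big]\gamma^\mu+\frac{unm}{\Delta}\Sigma^\mu}.
\label{eq:vertex}
\end{equation}
Field renormalisation subtracts the coefficient of $\gamma^\mu$ at $Q^2=0$. This leaves
\begin{align}
F_1&=-\frac{g^2}{16\pi^2}\av{\ln(1+\xi)+\Big(1+\frac{n^2}{D}\Big)\frac{\xi}{1+\xi}},\label{eq:F1}\\
F_2&=\frac{g^2}{8\pi^2}\av{\frac{un}{D(1+\xi)}}.
\end{align}
At $Q^2=0$ we recover the known result~\cite{Leveille}
\begin{equation}
a=\frac{g^2}{8\pi^2}\int_0^1du\,\frac{u^2n}{D}.
\label{eq:a1}
\end{equation}

The integrand of $F_2$ has a fixed sign, so $|F_2|\le|a|$. Both $\ln(1+\xi)$ and $\xi/(1+\xi)$ are at most $\xi$, and $xy$ integrates to $u^3/6$ at fixed $u$. Hence
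\begin{equation}
0\le-F_1\le R\,|a|\frac{Q^2}{m^2},\quad
R=\frac{\int du\,u^3\,(2/D+n^2/D^2)}{12\int du\,u^2|n|/D}.
\label{eq:R}
\end{equation}
We bound $R$ in three cases.

\emph{Type $P$.} Here $0\le n^2/D\le1$, so $1/6\le R\le1/4$ for every mass. Both limits are optimal. They are reached for $M\to\infty$ and $M=0$, respectively.

\emph{Type $S$ with $X\ge1$.} Here $D\ge D_1=1-u+u^2\ge3/4$. The ratio of the two integrands in Eq.~\eqref{eq:R} is then at most
\begin{multline}
\frac{2u}{2-u}+\frac{u(2-u)}{D_1}\\
=3-(1-u)\Big[\frac{4}{2-u}+\frac{1-2u}{D_1}\Big]\le3 ,
\end{multline}
so again $R\le1/4$.

\emph{Type $S$ with $X<1$.} We use
\begin{multline}
(12R-3)\int du\,\frac{u^2(2-u)}{D}\\
=\int du\,\frac{u^3(2-u)^2}{D^2}-\int du\,\frac{u^2(6-5u)}{D}.
\end{multline}
The right-hand side is non-positive at $X=1$, and its second integral grows as $X$ decreases. With $r=u^2/(1-u)$, the derivative $-X\partial_X$ of its first integral is
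\begin{equation}
2X\int_0^\infty dr\,\frac{r\,(1-u)(2-u)}{(r+X)^3}\le2 .
\end{equation}
The right-hand side is thus at most $2\ln(1/X)$. The integral on the left is at least $1/2$, its value at $X=1$. It follows that $R\le\frac14+\frac23\ln(m/M)$.

By Eq.~\eqref{eq:rosen} we may take $\kappa=2(12.8R+1)$, which gives the neutral one-loop entries of Table~\ref{tab:kappa}.

For a charged scalar, the photon couples to the scalar line and the correction affects only $\mu_R$. The vector part of $-(|c_j|^2/8\pi^2)\av{\ln(1+xyQ^2/uM_j^2)}\gamma^\mu P_R$, together with the known magnetic term~\cite{Leveille}, gives
\begin{equation}
F_2=a=-\frac{|c_j|^2m^2}{48\pi^2M_j^2},\qquad F_1=a\,\frac{Q^2}{6m^2}.
\end{equation}
Thus $R=1/6$ and $\kappa\le6.3$. Each charged scalar also polarises the vacuum, which adds
\begin{equation}
\delta=\frac{\alpha Q^2}{60\pi M_j^2}\le0.6\times10^{-9}\Big(\frac{100~{\rm GeV}}{M_j}\Big)^2\hat t .
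\label{eq:vp}
\end{equation}

Every scalar gives $F_1<0$, and $F_1$ dominates Eq.~\eqref{eq:rosen} at small $Q^2$. Couplings tuned to cancel in $a_\mu$, as in the benchmark of Ref.~\cite{TTP}, therefore add up in the vertex correction at MUonE. A general bound has to involve $\sum_i|a_i|$ and cannot depend on $\sum_ia_i$ alone.

\subsection{Barr--Zee Diagrams at Spacelike Momentum Transfer}
\label{sec:bz}

Let the external photon carry momentum $q$ and index $\mu$ into the loop of the fermion $f$. Let the internal photon carry momentum $k$ and index $\nu$ into it. Products of an $S$ and a $P$ coupling again give only an electric dipole term. For equal coupling types, the fermion triangle is proportional to $\av{T^{\mu\nu}/D_f}$, with
\begin{align}
D_f&=m_f^2-x(1-x)k^2-y(1-y)q^2-2xy\,k\!\cdot\!q,\nonumber\\
T_P^{\mu\nu}&=\epsilon^{\mu\nu\rho\sigma}k_\rho q_\sigma,\nonumber\\
T_S^{\mu\nu}&=(1-4xy)(k\!\cdot\!q\,g^{\mu\nu}-k^\mu q^\nu)\nonumber\\
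&\quad-\big[x(1-2x)k^2+y(1-2y)q^2\big]g^{\mu\nu}.
\end{align}
We have omitted terms proportional to $k^\nu$, which cancel between the two orderings of the vertices on the muon line.

The integral $\av{(x\partial_x-y\partial_y)\ln D_f}$ reduces to a boundary term on $x+y=1$ that is odd under $x\leftrightarrow y$, so it vanishes. Consequently the two terms in the square bracket contribute equally, and we replace the bracket by $-2y(1-2y)Q^2$.

As in the calculation at $q=0$~\cite{BZ,Ilisie}, we treat $1/D_f$ as an additional propagator. With $\lambda=y/(1-x)$ and $\tilde m^2=m_f^2/[x(1-x)]$,
\begin{equation}
\frac{-D_f}{x(1-x)}=(k+\lambda q)^2-\tilde m^2-\frac{\lambda(1-\lambda)}{x}Q^2 .
\label{eq:prop}
\end{equation}
For incoming muon momentum $p$, the other denominators are $k^2$, $(k+q)^2-M^2$ and $(p-k)^2-m^2$. We assign Feynman parameters $b$ to the scalar, $c$ to Eq.~\eqref{eq:prop} and $z$ to the muon. We set $b_1=b+c\lambda$ and $b_2=1-z-b_1$, both of which are non-negative. Since $p\cdot q=Q^2/2$, the shift $k=\ell+zp-b_1q$ produces the denominator $(\ell^2-\Omega)^4$, with
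\begin{align}
\Omega&=\Omega_0+Q^2\Big[b_1b_2+c\lambda(1-\lambda)\frac{1-x}{x}\Big],\nonumber\\
\Omega_0&=z^2m^2+bM^2+c\,\tilde m^2 .
\label{eq:Omega}
\end{align}
In particular $\Omega\ge\Omega_0+b_1b_2Q^2$. The $\ell$ integral converges. It amounts to an overall factor $1/\Omega^2$ and the replacement $\ell^\rho\ell^\sigma\to-\Omega g^{\rho\sigma}/2$.

For $S$, the muon line gives $(\slashed p-\slashed k+m)\gamma_\nu T_S^{\mu\nu}$. For $P$ it gives, up to a constant, $(\slashed p-\slashed k-m)\gamma^{\mu\rho\sigma}k_\rho q_\sigma$, where $\gamma^{\mu\rho\sigma}$ is the antisymmetrised product. Between on-shell spinors we use
\begin{gather}
\slashed p-\slashed k\to(1-z)m-b_2\slashed q-\slashed\ell,\qquad
2p^\mu\to2m\gamma^\mu-\Sigma^\mu,\nonumber\\
\gamma^{\mu\rho\sigma}p_\rho q_\sigma\to\tfrac12Q^2\gamma^\mu+m\Sigma^\mu,\qquad
\slashed q\,\gamma^{\mu\rho\sigma}p_\rho q_\sigma\to0,
\end{gather}
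together with $\gamma_\rho\gamma^{\mu\rho\sigma}q_\sigma=2\Sigma^\mu$. The numerators become
\begin{align}
N_P^\mu&=(\Omega-z^2m^2)\Sigma^\mu-\tfrac12z^2mQ^2\gamma^\mu,\label{eq:NP}\\
N_S^\mu&=(1-4xy)\big[(\Omega-b_1b_2Q^2)\Sigma^\mu\nonumber\\
&\hspace{2.4cm}+mQ^2(2b_1+\tfrac12z^2)\gamma^\mu\big]\nonumber\\
&\quad+2y(1-2y)Q^2\big[(2-z)m\gamma^\mu-b_2\Sigma^\mu\big].\label{eq:NS}
\end{align}
The second ordering contributes equally, by $C$ invariance. We obtain
\begin{equation}
\delta\Gamma^\mu=\pm\frac{\cal N}{2m}\aav{\frac{N^\mu}{\Omega^2}},\quad
{\cal N}=\frac{\alpha N_ce_f^2}{8\pi^3}\frac{m}{m_f}\,g\,g_f ,
\label{eq:BZ}
\end{equation}
with the upper sign for $P$. Here $N_c$ and $e_f$ are the colour factor and charge of $f$, and $\aav{\cdot}=4\av{\tilde m^2\int db\,dc\,dz\,(\cdot)}$ with $b+c+z\le1$. The overall numerical constant is fixed by the known limit $Q^2=0$, $m\ll M$~\cite{Chang,Ilisie}, in which
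\begin{equation}
a=\pm{\cal N}\int_0^1dx\,\nu(x)\,\frac{\tilde m^2\ln(\tilde m^2/M^2)}{\tilde m^2-M^2},
\label{eq:BZ0}
\end{equation}
with $\nu=1$ for $P$ and $\nu=1-2x(1-x)$ for $S$. Equation~\eqref{eq:BZ} reproduces both loop functions.

To bound the form factors, we define at fixed $x$
\begin{equation}
I_n=\int\frac{db\,dc\,dz}{\Omega_0^n},\qquad I_z=\int db\,dc\,dz\,\frac{z^2m^2}{\Omega_0^2}.
\end{equation}
Since $\tilde m^2\ge4m_\tau^2>1131\,m^2$, these satisfy
\begin{gather}
I_z\le\tfrac38I_1,\qquad m^2I_2\le\eta I_1,\nonumber\\
\eta=\begin{cases}0.02,&M\ge2m_\tau,\\2.4\,m/M,&M<2m_\tau,\end{cases}
\label{eq:I}
\end{gather}
as we now show. With $\rho=b+c$, the integral $I_n$ is the average of
\begin{equation}
J_n=\int_{\rho+z\le1}\frac{\rho\,d\rho\,dz}{(z^2m^2+\rho{\cal M}^2)^n}
\end{equation}
over ${\cal M}^2$ between $M^2$ and $\tilde m^2$. We have
\begin{equation}
J_1\ge\frac{32/75}{{\cal M}^2+m^2/2},\quad J_2\le\frac{2+\ln(1+{\cal M}^2/m^2)}{{\cal M}^4}.
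\label{eq:J}
\end{equation}
The first inequality is Cauchy--Schwarz applied to $\int\!\sqrt\rho\,d\rho\,dz=4/15$. The second follows from $\rho/(z^2m^2+\rho{\cal M}^2)\le1/{\cal M}^2$ after extending the domain to the unit square.

Suppose first that $M\ge7m$. Then Eq.~\eqref{eq:J} gives
\begin{equation}
\frac{m^2J_2}{J_1}\le2.4\,\frac{m^2}{{\cal M}^2}\Big[2+\ln\Big(1+\frac{{\cal M}^2}{m^2}\Big)\Big].
\end{equation}
The right-hand side decreases with ${\cal M}$. It is below $2.4\,m/{\cal M}<3/8$ for ${\cal M}\ge7m$, and below $0.02$ for ${\cal M}\ge2m_\tau$. As $I_z\le m^2I_2$, Eq.~\eqref{eq:I} follows.

Suppose next that $M<7m$. Then
\begin{align}
(\tilde m^2-M^2)I_1&\ge\frac{32}{75}\ln\frac{1131.5}{49.5}>\frac43,\nonumber\\
(\tilde m^2-M^2)I_2&\le\int\frac{d\rho\,dz}{z^2m^2+\rho M^2}\le\frac{\pi}{mM}.
\end{align}
For any $M$, extending the $c$ integral to infinity and then using $z\le1-b$ gives
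\begin{equation}
\tilde m^2I_z\le\int\frac{z^2\,db\,dz}{z^2+bX}\le f_P\equiv\int_0^1du\,\frac{u^3}{D}\le\frac12 .
\label{eq:Iz}
\end{equation}
These three inequalities complete the proof of Eq.~\eqref{eq:I}.

\emph{Type $P$.} The quantity $a$ is an $x$ integral of $I_1-I_z\ge\frac58I_1$. Equations~\eqref{eq:Omega} and \eqref{eq:NP} thus give $|F_2|\le\frac85|a|$ and $|F_1|\le\frac3{20}|a|Q^2/m^2$. The two form factors have opposite signs, so $\kappa\le2\max(1.6,\,1.92)<4$.

\emph{Type $S$.} We use $0\le(\Omega-b_1b_2Q^2)/\Omega^2\le1/\Omega_0$ and $2b_1+z^2/2\le2$. The function $\Omega_0$ does not depend on $y$, and
\begin{equation}
\int_0^{1-x}\!\!dy\,|2y(1-2y)|\le\frac{1-x}{2}\le\int_0^{1-x}\!\!dy\,(1-4xy).
\end{equation}
Equation~\eqref{eq:NS} then gives $|F_1|\le2\eta|a|Q^2/m^2$ and $|F_2|\le|a|(1+\eta Q^2/m^2)$. Hence $\kappa\le2+76.8\,\eta$, which completes Table~\ref{tab:kappa}.

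We also need the size of $a$ itself. For both types $|a|\le|{\cal N}|h_f$, where $h_f(M)=2\int dx\,\tilde m^2I_1$ decreases with $M$ and obeys
\begin{gather}
h_f\le\frac{\pi m_f}{M},\qquad h_f\le3+\ln\frac{m_f^2}{M^2}\quad(M\le2m_f),\nonumber\\
h_f\le5+\ln\Big(1+\frac{m_f^2}{m^2}\Big).
\label{eq:h}
\end{gather}
For the first two bounds, set $m=0$ in $\Omega_0$ to reach the integral in Eq.~\eqref{eq:BZ0}. Then use $\ln r/(r-1)\le1/\sqrt r$, or $r\ln r/(r-1)\le1+\ln r$ for $r\ge1$. For the third, set $M=0$ and integrate $c$ up to one.

\subsection{$Z$ Exchange and Electroweak Precision Constraints}
\label{sec:Z}

For a $\mu^\pm$ beam, tree-level $Z$ exchange changes the cross section by the fraction~\cite{MPP}
\begin{equation}
K\hat t\,(g_v^2\mp w_A),\qquad K=\frac{G_FQ_0^2}{4\sqrt2\,\pi\alpha}=1.285\times10^{-5}.
\label{eq:Z}
\end{equation}
Here $g_v=1-4s_W^2$, $s_W^2=0.2232$ and $w_A=Q^2(s-m^2-Q^2/2)/{\cal B}$. The function $w_A$ increases from zero to $1.146$ at the endpoint.

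We describe the self-energies by the oblique parameters $S$, $T$ and $U$~\cite{PT}, in the definitions of Ref.~\cite{MBL}, which do not assume heavy new states. The low-energy neutral current has strength $G_F(1+\alpha T)$. Equations (8) and (10) of Ref.~\cite{MBL} give the effective weak angle and $m_W$ at fixed $G_F$. Trading $G_F$ for $m_W$ as the input, we find
\begin{align}
\frac{\delta K}{K}&=\alpha\Big[\frac{S}{2s_W^2}-(c_W^2-s_W^2)\Big(\frac{T}{s_W^2}+\frac{U}{4s_W^4}\Big)\Big],\nonumber\\
\delta g_v&=\alpha\Big[S-4c_W^2T-\frac{c_W^2}{s_W^2}U\Big].
\end{align}
Inserting these shifts in Eq.~\eqref{eq:Z} yields
\begin{equation}
|\delta|\le\big(2.7|S|+3.4|T|+3.8|U|\big)\times10^{-7}\,\hat t .
\label{eq:obl}
\end{equation}

This suggests the origin of the Type-independent exclusion in Fig.~5 of Ref.~\cite{ABELR}. For $m_{H^\pm}=5$~TeV, its edges lie at $m_H=m_A\simeq460$~GeV and $8.5$~TeV. The formula of Ref.~\cite{GLOO} gives $\alpha T\simeq2.4$ and $1.7$ at these points, so the oblique term alone is of order $10^{-4}$ there.

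We turn to the $Z\mu\mu$ vertex, whose diagrams are familiar from $Z\to b\bar b$~\cite{HaberLogan}. We split the neutral current as
\begin{equation}
-4(J_3-s_W^2J_{\rm em})=-g_vJ_{\rm em}+J',
\end{equation}
where $J'=J_{\rm em}-4J_3$. The fields $\mu_L$, $\mu_R$ and $H_a^0$ have $J'$ charges $1$, $-1$ and $2$. The first term only repeats the photon form factors with a factor of order $K$. The masses and Yukawa couplings of the charged scalars conserve $J'$. Their loops therefore cancel against the field renormalisation at zero external momenta, and are negligible at our order.

The current $J'$ of the muon and the neutral scalars is $C$-even. Their loops can thus only rescale the structure $\gamma^\mu\gamma_5$, by a factor $1+G_A$. Equation~\eqref{eq:num} with $\Gamma=\gamma^\mu\gamma_5$ contributes
\begin{equation}
\frac{g^2}{16\pi^2}\av{-\Lambda+\ln\Delta+\frac{n^2m^2+xyQ^2}{\Delta}}.
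\end{equation}
The diagrams in which $J'$ couples to two scalars contribute
\begin{equation}
\frac1{8\pi^2}\sum_{kl}W_{kl}\av{\Lambda+1-\ln\Delta_{kl}},
\end{equation}
where
\begin{gather}
W_{kl}=\omega_{kl}\,(g_k^Sg_l^P-g_k^Pg_l^S),\nonumber\\
\Delta_{kl}=\Delta_c+xM_k^2+yM_l^2,\nonumber\\
\Delta_c=(1-u)^2m^2+xyQ^2 .
\end{gather}
Equation~\eqref{eq:V} implies $\sum_{kl}W_{kl}=2Y^2$. The poles therefore cancel once we add the field renormalisation from Eq.~\eqref{eq:vertex}:
\begin{multline}
16\pi^2G_A=2\sum_{kl}W_{kl}\av{\ln\frac{\bar M^2}{\Delta_{kl}}}\\
+\sum_{k;\,S,P}g^2\av{2+\ln\frac{\Delta\Delta_0}{\bar M^4}+\Big(1-\frac{n^2}{D}\Big)\frac{\xi}{1+\xi}}.
\label{eq:GA}
\end{multline}
As a check, this vanishes for degenerate scalars and $m=Q^2=0$, as the Ward identity requires.

The scale $\bar M$ in Eq.~\eqref{eq:GA} is arbitrary. We choose $\bar M^2=\max_kM_k^2+Q_0^2$ and put $L=\ln(\bar M^2/m^2)$. The term containing $n^2/D$ is bounded by $|F_1|$ of Eq.~\eqref{eq:F1} and is multiplied by $K$, so we drop it. The rest of the second average lies between $-L$ and $3/2$, because $u^2m^2\le\Delta_0\le\Delta\le\bar M^2$.

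For the first sum, Eqs.~\eqref{eq:V} and \eqref{eq:sumrule} show that real vectors $A$ and $B$ satisfy
\begin{equation}
\Big|\sum_{kl}W_{kl}A_kB_l\Big|\le2Y^2\max_k|A_k|\,\max_l|B_l| .
\end{equation}
For $\sigma>0$ take $A_k=e^{-\sigma xM_k^2}$ and $B_l=e^{-\sigma yM_l^2}$, with minima $A_0$ and $B_0$. Let $E=e^{-\sigma(\bar M^2-\Delta_c)}\le A_0B_0$. We write $A_kB_l-E$ as
\begin{equation}
(A_k-A_0)B_l+A_0(B_l-B_0)+(A_0B_0-E)
\end{equation}
and bound each term, which gives $|\sum W_{kl}(A_kB_l-E)|\le2Y^2(1-E)$. Multiplying by $e^{-\sigma\Delta_c}/\sigma$ and integrating over $\sigma$, we obtain
\begin{equation}
\Big|\sum_{kl}W_{kl}\ln\frac{\bar M^2}{\Delta_{kl}}\Big|\le2Y^2\ln\frac{\bar M^2}{\Delta_c}.
\end{equation}
Since $\av{\ln(\bar M^2/\Delta_c)}\le(L+3)/2$, we arrive at
\begin{equation}
|G_A|\le\frac{Y^2}{8\pi^2}(2L+3),\qquad|\delta|\le1.146\,K|G_A|\,\hat t ,
\label{eq:GAbound}
\end{equation}
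independently of the number of scalars.

The last pair of diagrams contains the vertex $(m_Z^2/v)\,{\rm Re}V_{1k}\,\phi_kZ^2$. Its $g^P$ part is a weak electric dipole, which does not interfere. Up to an overall sign, its $g^S$ part adds
\begin{multline}
\frac{m\,m_Z^2}{4\pi^2v}\sum_k{\rm Re}V_{1k}\,g_k^S\\
\times\av{\frac{(1+u)\gamma^\mu(g_v-\gamma_5)-yg_v\Sigma^\mu/m}{\Delta_c+xM_k^2+ym_Z^2}}
\end{multline}
to the tree-level vertex $\gamma^\mu(g_v-\gamma_5)$. We have $\sum_k|{\rm Re}V_{1k}\,g_k^S|\le Y$. The integral of $m_Z^2$ over the denominator is at most $2+\ln(1+m_Z^2/m^2)<15.6$. The weights $1+u$ and $1+u-2yw$ of the axial and vector terms lie in $[0,2]$. Hence
\begin{equation}
|\delta|\le(1.146+g_v^2)K\,\frac{7.8\,mY}{\pi^2v}\,\hat t\le0.7\times10^{-9}\,\hat\zeta\,\hat t ,
\label{eq:ZZ}
\end{equation}
where $\hat\zeta=\zeta_\mu/320$.

\subsection{Impact on MUonE}
\label{sec:impact}

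It remains to subtract the SM. Diagrams without a physical scalar cancel in the difference. By the bounds above for $N=1$, the SM Higgs terms add less than $0.2\times10^{-9}$ to $\delta_*$. Collecting Eqs.~\eqref{eq:kappa}, \eqref{eq:vp}, \eqref{eq:obl}, \eqref{eq:GAbound} and \eqref{eq:ZZ} gives our main result.

\emph{Every model of Section~\ref{sec:model} satisfies Eqs.~\eqref{eq:star}--\eqref{eq:bias} with}
\begin{equation}
\boxed{\ \delta_*=\sum_i\kappa_i|a_i|+\delta_{\rm EW}\ }
\label{eq:master}
\end{equation}
\emph{where the $\kappa_i$ are those of Table~\ref{tab:kappa} and}
\begin{multline}
10^9\,\delta_{\rm EW}=270|S|+340|T|+380|U|\\
+3.6\,(2L+3)\hat\zeta^2+0.7\,\hat\zeta\\
+0.6\sum_j\Big(\frac{100~{\rm GeV}}{M_j}\Big)^2+0.2 .
\end{multline}

In particular, a term with $\kappa_i\le8.4$ biases a measurement at the design precision by
\begin{equation}
|\delta a_\mu^{\rm had}|\le2.4\times10^{-4}\,|a_i| .
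\end{equation}
Only this small fraction of a scalar's contribution to $a_\mu$ can be absorbed into the hadronic term.

For numerical statements we take $N\le5$, neutral masses below 11~TeV, and $|S|,|T|,|U|\le0.3$, which is roughly three times the uncertainty of the electroweak fit~\cite{PDG}. Then
\begin{equation}
\delta_{\rm EW}\le\begin{cases}4.8\times10^{-7},&\zeta_\mu\le320,\\3.2\times10^{-7},&\zeta_\mu\le100 .\end{cases}
\label{eq:EWnum}
\end{equation}
Let ${\cal A}_1$ and ${\cal A}_2$ be the sums of $|a_i|$ over the one-loop and the Barr--Zee terms. If all states with $g^S\neq0$ are heavier than $2m_\tau$, then
\begin{equation}
\delta_*\le8.4\,{\cal A}_1+4\,{\cal A}_2+\delta_{\rm EW}.
\label{eq:simple}
\end{equation}
This can be used in two ways.

First, ${\cal A}_1$ and ${\cal A}_2$ are small unless there are large cancellations in $a_\mu$. Suppose that each is below $10^{-8}$, six times the present $2\sigma$ limit on new contributions. The bias is then below $0.09\,\sigma_{\rm stat}$ for $\zeta_\mu\le320$.

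Second, we can dispense with the measured $a_\mu$ altogether. Let all physical neutral masses be at least $M_0$, and put $X_0=M_0^2/m^2$. In Eq.~\eqref{eq:a1} the two values of $|n|$ add up to two, and $u^2/D\le1/[1+(1-u)X_0]$. The sum rules and Cauchy--Schwarz then give
\begin{align}
{\cal A}_1&\le\frac{Y^2}{4\pi^2}\Big[\frac{\ln(1+X_0)}{X_0}+\frac{m^2}{12\,(100~{\rm GeV})^2}\Big],\label{eq:A1}\\
{\cal A}_2&\le\frac{\alpha m^2}{4\pi^3v^2}\,\zeta_\mu\sum_fN_ce_f^2\,\zeta_f\,h_f(M_0).\label{eq:A2}
\end{align}
Each coupling type supplies one half of the right-hand side of Eq.~\eqref{eq:A2}. Table~\ref{tab:bounds} shows the resulting limits. They hold for all mixing angles and CP phases.

\begin{table}[!t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
$\zeta$ & $M_0$ [GeV] & $10^8{\cal A}_1$ & $10^8{\cal A}_2$ & $10^6\delta_*$ & bias$/\sigma_{\rm stat}$\\\hline\hline
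320 & 100 & 0.74 & 18 & 1.3 & 0.18\\
320 & 30 & 6.8 & 47 & 3.0 & 0.40\\\hline
100 & 100 & 0.072 & 3.1 & 0.46 & 0.07\\
100 & 10 & 4.8 & 15 & 1.4 & 0.19\\
100 & 4 & 24 & 33 & 3.7 & 0.50\\\hline
\end{tabular}
\caption{Upper bounds for $\zeta_\mu,\zeta_\tau,\zeta_b\le\zeta$ and $\zeta_t\le3.3$, without input from the measured $a_\mu$. We use the first bound of Eq.~\eqref{eq:h} for $\tau$ and $b$, and the second for $t$.}
\label{tab:bounds}
\end{table}

\subsection{The Four Types with an Arbitrarily Light Pseudoscalar}
\label{sec:types}

These two arguments leave a gap. For a pseudoscalar $A$ with a mass of a few GeV, the one-loop and Barr--Zee contributions to $a_\mu$ can both be large and cancel~\cite{M2HDM}. We now close this gap for the four CP-conserving Types, under the following assumptions.
\begin{enumerate}
\item The CP-even masses are at least 125~GeV, and $m_{H^\pm}\ge100$~GeV. The neutral masses are below 11~TeV. There is no lower limit on $m_A$ and no restriction on the CP-even mixing angle.
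\item We have $0.3\le\tan\beta\le320$, with $\tan\beta\le50$ in Type~II. This contains the ranges in Table~III of Ref.~\cite{ABELR}.
\item We have $|S|,|T|,|U|\le0.3$ and $|\sum_ia_i|\le3\times10^{-8}$. The latter is eighteen times the present $2\sigma$ limit, which leaves room for contributions to $a_\mu$ beyond our order.
\end{enumerate}
\emph{Under these assumptions, for every binning,}
\begin{equation}
\begin{aligned}
\delta_*&\le3.3\times10^{-6},&\chi^2&\le0.20&&\text{(I, II, Y)},\\
\delta_*&\le7.3\times10^{-6},&\chi^2&\le0.95&&\text{(X)}.
\end{aligned}
\label{eq:types}
\end{equation}

For the proof we note from Eq.~\eqref{eq:h} that $h_\tau$, $h_b$ and $h_t$ are at most $10.65$, $12.37$ and $19.81$ for any $m_A$. For the CP-even states they are at most $0.045$, $0.106$ and $3.66$.

\emph{Types I, II and Y.} Table~\ref{tab:types} gives $\zeta_\mu\zeta_{\tau,b}\le2501$ and $\zeta_\mu\zeta_t\le51$. The two halves of Eq.~\eqref{eq:A2} then yield ${\cal A}_2\le2.1\times10^{-7}$. By Eq.~\eqref{eq:A1}, the one-loop terms other than that of $A$ total at most $1.2\times10^{-10}$. Assumption~3 now forces ${\cal A}_1\le2.5\times10^{-7}$. Equations~\eqref{eq:EWnum} and \eqref{eq:simple} give the first line of Eq.~\eqref{eq:types}.

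\emph{Type X.} We single out the one-loop term of $A$, which is $a_1=-g^2f_P/8\pi^2$ with $g=m\tan\beta/v$. We also single out its $\tau$-loop term $a_2$, which obeys $0\le a_2\le{\cal N}h_\tau$ with ${\cal N}=\alpha g^2/8\pi^3$.

In the $b$ and $t$ loops of $A$ the factors of $\tan\beta$ cancel, and these terms total less than $2\times10^{-10}$. For the CP-even states we use $\zeta_\mu\zeta_\tau\le1+320^2$ and $\zeta_\mu\zeta_{b,t}\le321$. The moduli of all terms other than $a_1$ and $a_2$ then sum to at most $4.9\times10^{-9}$ at one loop and $3.4\times10^{-8}$ at two loops. They add at most $1.8\times10^{-7}$ to $\delta_*$, and assumption~3 implies
\begin{equation}
|a_1+a_2|\le6.9\times10^{-8}.
\label{eq:a12}
\end{equation}

Next we bound the function $f_P$ of Eq.~\eqref{eq:Iz}. With $z=1-u$ we have $1+z(X-2)\le D\le1+zX$. Moreover, for $r>0$,
\begin{multline}
r\int_0^1dz\,\frac{(1-z)^3}{1+zr}\\
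=\ln(1+r)-\frac{11}{6}+\int_0^1dz\,\frac{3-3z+z^2}{1+zr}.
\end{multline}
The last integral lies between zero and $3\ln(1+r)/r$. For $X>2$ we conclude that
\begin{equation}
\frac{\ln X-\frac{11}6}{X}\le f_P\le\frac{\frac{X+1}{X-2}\ln(X-1)-\frac{11}6}{X-2}.
\label{eq:fP}
\end{equation}

The function $f_P$ decreases with the mass. For $m_A\ge4.4$~GeV, the upper bound in Eq.~\eqref{eq:fP} therefore gives $f_P\le3.26\times10^{-3}$ and $|a_1|\le7.8\times10^{-7}$. In this range Eq.~\eqref{eq:h} also gives ${\cal N}h_\tau\le7.1\times10^{-7}$.

For $m_A<4.4$~GeV we consider the ratio
\begin{equation}
\theta=\frac{{\cal N}h_\tau}{|a_1|}=\frac{\alpha\,h_\tau}{\pi f_P}.
\end{equation}
Below $0.5$~GeV we have $f_P\ge0.056$, so $\theta\le0.45$. Between $0.5$ and $4.4$~GeV,
\begin{equation}
\theta\le\frac{\alpha\,m_\tau m_A}{m^2\,(\ln X-11/6)}.
\end{equation}
The only stationary point of the right-hand side is a minimum, and its values at the two ends are below $0.46$ and $0.91$. Thus $\theta\le0.91$ throughout, and the cancellation cannot be complete. Equation~\eqref{eq:a12} gives $|a_1|\le6.9\times10^{-8}/0.09$.

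For every $m_A$, both $|a_1|$ and ${\cal N}h_\tau$ are therefore at most $7.8\times10^{-7}$. Finally we use the signs. Both one-loop form factors of $A$ are negative. By Eqs.~\eqref{eq:NP} and \eqref{eq:Iz}, those of the $\tau$ loop satisfy
\begin{equation}
0\le F_2\le{\cal N}h_\tau,\qquad0\le-F_1\le\frac{2\alpha}{\pi}|a_1|\frac{Q^2}{4m^2}.
\end{equation}
The combined distortion lies between $-8.43|a_1|\hat t$ and $2{\cal N}h_\tau\hat t$, so its modulus is at most $6.6\times10^{-6}\,\hat t$. Adding $1.8\times10^{-7}$ and $\delta_{\rm EW}$ gives the second line of Eq.~\eqref{eq:types}.

\section{Conclusions}
\label{sec:conc}

MUonE can inform the interpretation of $a_\mu$ only if the new physics being tested does not enter its own measurement. For multi-doublet Higgs sectors we have turned this requirement into an explicit inequality. Each correction to the photon vertex, at one loop and at the Barr--Zee level, is bounded by its own contribution to $a_\mu$. The remaining effects are bounded by the oblique parameters and the total muon Yukawa coupling, with only a logarithmic dependence on the heaviest neutral mass. The resulting limit on the bias of $a_\mu^{\rm had}$ does not depend on the binning or on the fit.

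For scalars above 100~GeV and Yukawa enhancements up to 320, the bias is below a fifth of the statistical error, even with CP violation or additional doublets. For the four $\mathbb{Z}_2$ Types, the absence of sensitivity seen in the scans of Ref.~\cite{ABELR} now follows analytically. It survives the inclusion of the Barr--Zee diagrams and extends to every pseudoscalar mass. The bound is weakest in Type~X, because of the region with $m_A$ of a few GeV and $\tan\beta$ near 320. There we establish only that the bias is below one statistical standard deviation.

Our results are fixed-order statements about elastic scattering. They do not cover the other two-loop diagrams, real emission of very light scalars, sizeable electron Yukawa couplings or lepton flavour violation.

\end{document}
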